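\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\Ba{\operatorname{Ba}}
\def\card{\operatorname{card}}
\def\dist{\operatorname{dist}}
\def\Ext{\operatorname{Ext}}
\def\Re{\operatorname{Re}}
\def\nat{{\mathbb N}}
\def\real{{\mathbb R}}
\def\L{{\mathcal L}}
\def\U{{\mathcal U}}
\def\G{{\mathfrak c}}
\def\To{\Rightarrow}
\def\ep{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}\ }

\begin{document}
\title[Rosenthal's characterizations of spaces containing $\ell^1$]
{A short proof of Rosenthal's characterizations of Banach spaces
containing $\ell^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenthal's theorem on nineteen conditions equivalent to the absence of
$\ell^1$ from a Banach space is proved from textbook facts, for real and
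complex scalars at once. One independence lemma gives the direct
implications, and three explicit constructions give the converses.
\end{abstract}

\maketitle

\subsection*{Notations and terminology}
$X,Y,Z$ are infinite dimensional real or complex Banach spaces. We write
$\Ba X$ for the closed unit ball, $[W]$ for the norm-closed linear span of
$W$, $\Ext C$ for the set of extreme points of $C$, $\L$ for spaces of
bounded operators, and $\G$ for $2^{\aleph_0}$. Subsets of $X^*$ carry the
$w^*$-topology unless the norm is mentioned. For $x\in X$, $\hat x$ is the
function $k\mapsto k(x)$ on $X^*$. A \emph{cluster point on $K$} of a
sequence $(x_n)$ is a cluster point of $(\hat x_n|K)$ for pointwise
convergence. A bounded set $K\subset X^*$ is \emph{norming} if
$x\mapsto\sup_{k\in K}|k(x)|$ is an equivalent norm on $X$. An
\emph{$\ell^1$-sequence} is one equivalent to the usual basis of $\ell^1$.
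A family of non-zero vectors is \emph{unconditional} if the coordinate
projections on its linear span are well defined and uniformly bounded.
\emph{Universally measurable} means measurable for the completion of each
Borel probability measure.

An operator is \emph{Dunford--Pettis} if it takes weakly null sequences to
norm null ones. An operator $T:Y\to Z$ is \emph{integral} if, as a map into
$Z^{**}$, it has a factorization
$$Y\xrightarrow{\ U\ }L^\infty(\mu)\xrightarrow{\ i\ }L^1(\mu)
\xrightarrow{\ V\ }Z^{**},$$
with $\mu$ a probability measure and $i$ the inclusion. If $Z$ is a dual
space, it is complemented in $Z^{**}$, so $V$ may be taken with values in
$Z$. The map $i$ is weakly compact, since it factors through $L^2(\mu)$.

Besides first-course material (the theorems of Hahn--Banach, Goldstine,
Riesz, Krein--Milman and Milman, and Baire category), we quote four
classical facts.
\begin{itemize}
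\item[(A)] For a probability measure $\mu$, operators with values in
$L^\infty(\mu)$ extend from any subspace to the whole space, and weakly
compact operators defined on $L^\infty(\mu)$ are Dunford--Pettis
(see \cite{DU}).
\item[(B)] If $C$ is a non-empty closed bounded convex set in a real Banach
space, the functionals attaining their supremum on $C$ are norm dense in the
dual (Bishop--Phelps \cite{BP}).
\item[(C)] A scalar function on a compact metric space is of the first Baire
class if its restriction to each non-empty closed set has a point of
continuity (Baire; see \cite[24.15]{K}).
\item[(D)] There are $2^\G$ free ultrafilters on $\nat$ \cite[7.4]{CN}. As
subsets of $2^\nat$, none of them is measurable for the completed
coin-tossing measure $\lambda$ (Sierpi\'nski \cite{Si}).
\end{itemize}

\subsection*{Main results}
We prove the following theorem of Rosenthal \cite[Theorem 1]{Ro4}, keeping
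his numbering. (The word ``convex'' in 9 is evidently intended in
\cite{Ro4}, although it is not printed there.)

\begin{thm}\label{main}
For any $X$, conditions 1--10 are equivalent.
\begin{itemize}
\item[1.] $X$ contains no $\ell^1$-sequence.
\item[2.] For each $Y$, all integral operators $Y\to X^*$ are compact.
\item[3.] All integral operators $\ell^1\to X^*$ are compact.
\item[4.] All integral operators $X^*\to X^*$ are compact.
\item[5.] For each $Y$, all integral operators $X\to Y$ are compact.
\item[6.] All integral operators $X\to X^*$ are compact.
\item[7.] All operators $L^1[0,1]\to X^*$ are Dunford--Pettis.
\item[8.] For each $Y$, all Dunford--Pettis operators $X\to Y$ are compact.
\item[9.] Each $w^*$-compact convex $C\subset X^*$ is the norm-closed convex
hull of $\Ext C$.
\item[10.] $[K]=X^*$ for each $w^*$-compact norming set $K$.
\end{itemize}
If $X$ is separable, they are also equivalent to each of 11--19.
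\begin{itemize}
\item[11.] $X^*$ has no uncountable unconditional family.
\item[12.] $X^*$ has no unconditional family of cardinality $\G$ or more.
\item[13.] $\card\L(X^*,\ell^\infty)=\G$.
\item[14.] $\card\L(X^*)=\G$.
\item[15.] $\card X^{**}=\G$.
\item[16.] $\card X^{**}<2^\G$.
\item[17.] For each $w^*$-compact $K\subset X^*$, all cluster points on $K$
of bounded sequences in $X$ are of the first Baire class.
\item[18.] For some $w^*$-compact norming $K$, each bounded sequence in $X$
has a universally measurable cluster point on $K$.
\item[19.] For some $w^*$-compact norming $K$, each bounded sequence in $X$
has fewer than $2^\G$ cluster points on $K$.
\end{itemize}
\end{thm}

The proof in \cite{Ro4} rests on the $\ell^1$-theorem \cite{Ro1,Do}, the
embedding theorems of Pe{\l}czy\'nski \cite{P} and Hagler \cite{H}, the
theorems of Odell--Rosenthal \cite{OR} and Haydon \cite{Hay}, Godefroy's
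renorming theorem \cite{G}, and the work of Rosenthal \cite{Ro2} and
Bourgain--Fremlin--Talagrand \cite{BFT} on pointwise compact sets. None of
these is assumed here. The theorems of Pe{\l}czy\'nski, Hagler, Godefroy and
Bourgain--Fremlin--Talagrand are bypassed altogether. What we need of the
others is derived from Lemma~\ref{ind}. As far as I know, the set $K$ used
to refute 10 and the second half of the proof of $1\To9$ are new. The other
steps adapt known ideas, which are credited in the Remarks.

Any finite family of scalars $(a_j)$ has a subfamily with
\begin{equation}\label{quarter}
\Big|\sum_{j\in S}a_j\Big|\ge\frac14\sum_j|a_j|,
\end{equation}
as one sees by sorting the real and imaginary parts according to sign.

By a \emph{pair} we mean two open discs $(D_0,D_1)$ in the scalar field
(intervals, in the real case) with distinct rational centres $z_0,z_1$ and
common radius $|z_1-z_0|/10$. There are countably many pairs. Any two
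distinct scalars lie in the two discs of some pair. A sequence $(x_n)$ in
$X$ is \emph{independent on} $L\subset X^*$ if, for some pair, all the sets
$$L_\ep=\{k\in L: k(x_j)\in D_{\ep_j}\text{ for }j\le n\},
\qquad n\ge1,\ \ep\in\{0,1\}^n,$$
are non-empty.

\begin{lem}\label{ind}
Let $W\subset X$ and $\emptyset\ne L\subset X^*$ be bounded, and let
$(D_0,D_1)$ be a pair. Suppose that for any non-empty relatively open sets
$V_1,\dots,V_m\subset L$ there is an $x\in W$ such that each $\hat x(V_j)$
meets both $D_0$ and $D_1$. Then $W$ contains a sequence independent on $L$.
Moreover, a bounded sequence which is independent on a bounded set is an
$\ell^1$-sequence.
\end{lem}

\begin{proof}
Obtain $x_1$ by applying the hypothesis to $L$, and $x_{n+1}$ by applying it
to the $2^n$ relatively open sets $L_\ep$, $\ep\in\{0,1\}^n$.

For the last assertion, let $a_1,\dots,a_n$ be scalars, take $S$ as in
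\eqref{quarter}, and put $d=|z_1-z_0|$. Choose $k\in L_{1_S}$ and
$k'\in L_{(0,\dots,0)}$. Then $(k-k')(x_j)$ is within $d/5$ of
$(z_1-z_0)1_S(j)$, so
$$\Big|(k-k')\Big(\sum a_jx_j\Big)\Big|\ge\Big(\frac d4-\frac d5\Big)
\sum|a_j|.$$
Since $L$ is bounded, this is the required lower estimate.
\end{proof}

\begin{lem}\label{pc}
Suppose $X$ contains no $\ell^1$-sequence. If $x^{**}\in X^{**}$ and
$K\subset X^*$ is non-empty and $w^*$-compact, then $f=x^{**}|K$ has a point
of continuity.
\end{lem}

\begin{proof}
Suppose not. At each $k\in K$ the bounded function $f$ has a cluster value
other than $f(k)$. So $K$ is covered by the closed sets
$\overline{f^{-1}(D_0)}\cap\overline{f^{-1}(D_1)}$, where $(D_0,D_1)$ runs
over the pairs. By Baire category, one of them contains a non-empty
relatively open set $L\subset K$. Given non-empty open sets
$V_1,\dots,V_m\subset L$, choose $k_j,k_j'\in V_j$ with $f(k_j)\in D_0$ and
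$f(k_j')\in D_1$. Goldstine's theorem gives $x\in X$ with
$\|x\|\le\|x^{**}\|$, $k_j(x)\in D_0$ and $k_j'(x)\in D_1$ for all $j$. Now
Lemma~\ref{ind} produces an $\ell^1$-sequence.
\end{proof}

The other consequence of Lemma~\ref{ind} that we need is a form of
Rosenthal's dichotomy \cite{Ro1}. Its short proof is in the Appendix.

\begin{prop}\label{dich}
Let $K\subset X^*$ be $w^*$-compact and metrizable, and let $(x_n)$ be a
bounded sequence in $X$. If no subsequence of $(\hat x_n)$ converges
pointwise on $K$, then $\{x_n:n\in\nat\}$ contains a sequence independent
on $K$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that
$$1\To8\To2\To3,4,6;\qquad 8\To7;\qquad 8\To5\To6;\qquad 1\To9\To10;$$
and, for separable $X$,
$$1\To11\To12;\qquad 1\To17\To18;\qquad 17\To15\To13\To14\To16\To19.$$
We then show that 3, 4, 6, 7, 10, 12, 18 and 19 all fail if 1 does. The
implications $2\To3,4,6$, $5\To6$ and $11\To12$ need no proof.

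\step{$1\To8$}
Let $(x_n)$ be bounded. Apply Proposition~\ref{dich} in the separable space
$[x_n]$, with $K$ its dual ball. By 1 and Lemma~\ref{ind}, $(x_n)$ has a
weak-Cauchy subsequence $(y_n)$. For any $n_j,m_j\to\infty$, the sequence
$(y_{n_j}-y_{m_j})$ is weakly null. Hence a Dunford--Pettis operator maps
$(y_n)$ to a norm-Cauchy sequence.

\step{$8\To5,7,2$}
By (A), $i$ is Dunford--Pettis. So is every integral operator, and 5
follows.

Let $\mu$ be any probability measure, $V:L^1(\mu)\to X^*$ an operator, and
$(f_n)$ weakly null in $L^1(\mu)$. Define $A:L^\infty(\mu)\to c_0$ by
$Ag=(\int f_ng\,d\mu)_n$. As $(f_n)$ is also weakly null in
$L^\infty(\mu)^*$, the map $A^{**}$ takes its values in $c_0$. So $A$ is
weakly compact, hence Dunford--Pettis by (A). By 8, the operator
$AV^*|X:x\mapsto((Vf_n)(x))_n$ is compact. Coordinates tend to zero
uniformly on compact subsets of $c_0$, so $\|Vf_n\|\to0$. Thus $V$ is
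Dunford--Pettis, which gives 7. It also gives 2: since $iU$ is weakly
compact, $ViU$ is compact.

\step{$1\To9$}
Let $C\ne\emptyset$, let $E$ be the norm-closed convex hull of $\Ext C$, and
suppose $E\ne C$. The functionals $f=\Re x^{**}$ with $\sup_Cf>\sup_Ef$ form
a non-empty norm-open set in the real dual of $X^*$. By (B), one of them
attains its supremum $m$ on $C$. We reach a contradiction by finding an
extreme point of $C$ in the face $C_0=\{k\in C:f(k)=m\}$.

Let $D$ be the $w^*$-closure of $C_0$, and put $g=m-f$ on $D$. Then $g$ is
bounded, affine and non-negative. By Lemma~\ref{pc} it is continuous at some
$c\in D$, and $g(c)=0$ because $C_0$ is dense in $D$. Consequently, for each
$n\ge1$, the point $(c,2^{-n})$ lies outside the closure of the graph of
$g$, which is a compact convex subset of $X^*\times\real$. Separating the
two, we get $x\in X$ and $s,\gamma\in\real$ with
$$\Re k(x)+s\,g(k)<\gamma<\Re c(x)+s\,2^{-n}\qquad\text{for all }k\in D.$$
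Taking $k=c$ shows that $s>0$. Thus $h_n(k)=(\gamma-\Re k(x))/s$ is a
continuous affine function on $D$ with
$$h_n\ge g\ge0\qquad\text{and}\qquad h_n(c)<2^{-n}.$$
The sum $h=\sum_nh_n:D\to[0,\infty]$ is affine and lower semicontinuous. It
is finite at $c$, and infinite wherever $g>0$. So the points at which $h$ is
least form a non-empty closed face of $D$ contained in $C_0$. By the
Krein--Milman theorem, this face contains an extreme point of $D$. That
point is extreme in $C_0$, hence in $C$.

\step{$9\To10$}
Let $K'=\{\alpha k:|\alpha|=1,\ k\in K\}$, and let $C$ be the $w^*$-closed
convex hull of this compact set. As $K$ is norming, $C$ contains a ball
about $0$, by the bipolar theorem. Milman's theorem gives
$\Ext C\subset K'$, so $C\subset[K]$ by 9.

\smallskip
In the next three steps $X$ is separable, so bounded subsets of $X^*$ are
metrizable and have a countable base.

\step{$1\To11$}
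Let $\Gamma\subset X^*$ be an uncountable unconditional family, which we may
normalize. Each member of $\Gamma$ is non-zero somewhere on a fixed
countable dense subset of $X$. Passing to an uncountable subfamily, we may
therefore assume that $|u(x)|\ge\delta$ for all $u\in\Gamma$, for some
$x\in X$ and $\delta>0$. Delete from $\Gamma$ all of its basic open subsets
which are countable. Only countably many points are lost, and now each
non-empty relatively open subset of $\Gamma$ is uncountable. So if
$\Gamma_0$ is a countable dense subset of $\Gamma$, then
$\Gamma\setminus\Gamma_0$ is dense too. Let $P$ be the coordinate projection
of $[\Gamma]$ onto $[\Gamma_0]$, and extend $u\mapsto(Pu)(x)$ to
$x^{**}\in X^{**}$. Then $|x^{**}|\ge\delta$ on $\Gamma_0$ and $x^{**}=0$ on
$\Gamma\setminus\Gamma_0$. This contradicts Lemma~\ref{pc} for the
$w^*$-closure of $\Gamma$.

\step{$1\To17\To18$}
A cluster point on $K$ of a bounded sequence is the restriction to $K$ of an
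element of $X^{**}$. So 17 follows from Lemma~\ref{pc} and (C). For 18, take
$K=\Ba X^*$; cluster points exist by compactness, and are Borel by 17.

\step{$17\To15\To13\To14\To16\To19$}
All the spaces in 13--15 have at least $\G$ elements. By Goldstine's
theorem, each element of $\Ba X^{**}$ is a cluster point on $\Ba X^*$ of a
fixed sequence dense in $\Ba X$. There are only $\G$ functions of the first
Baire class on $\Ba X^*$, so 17 gives 15. Operators $X^*\to\ell^\infty$
correspond to bounded sequences in $X^{**}$, which gives 13. Next, $X^*$
embeds in $\ell^\infty$, which gives 14, and $X^{**}$ embeds in $\L(X^*)$ by
rank one operators, which gives 16. Finally, 16 gives 19 with $K=\Ba X^*$.

\medskip
From now on, $(e_n)$ is a normalized $\ell^1$-sequence in $X$. By the
Hahn--Banach theorem, there is an $M\ge1$ such that
\begin{equation}\label{interp}
\text{if $\sup_n|b_n|\le1$, then some $k\in M\Ba X^*$ has $k(e_n)=b_n$ for
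all $n$.}
\end{equation}
Let $(O_n)$ enumerate those finite unions of open intervals with rational
endpoints which have measure less than $\frac12$. Then
\begin{equation}\label{cover}
\text{if $F,F'\subset[0,1]$ are finite and disjoint, some $O_n$ contains $F$
and misses $F'$.}
\end{equation}

\step{Not $10$}
Put
$$K=\bigcup_{t\in[0,1]}\big\{k\in M\Ba X^*:\ k(e_n)=0
\text{ whenever }t\in O_n\big\}.$$
The set of $(k,t)$ such that, for each $n$, either $k(e_n)=0$ or
$t\notin O_n$, is closed in $M\Ba X^*\times[0,1]$. Its projection $K$ is
therefore compact.

By \eqref{cover}, finitely many members of $K$ always vanish at a common
$e_n$. So a functional equal to $1$ at every $e_n$, which exists by
\eqref{interp}, has distance at least $1$ from the span of $K$. Thus
$[K]\ne X^*$.

It remains to see that $K$ is norming. Let $p(x)=\sup_{k\in K}|k(x)|$. If
$y=\sum a_ne_n$ is a finite sum, \eqref{interp} gives
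$p(y)\ge\sum_{n:\,t\notin O_n}|a_n|$ for each $t\in[0,1]$. Integrating in
$t$, we get
\begin{equation}\label{half}
p(y)\ge\tfrac12\sum|a_n|\ge\tfrac12\|y\|.
\end{equation}
Hence, for any $x\in X$,
$$\|x\|\le\|x-y\|+2p(y)\le(1+2M)\|x-y\|+2p(x).$$
Also $p(x)\ge M\dist(x,[e_n])$, because $K$ contains every
$k\in M\Ba X^*$ which annihilates $[e_n]$. Taking the infimum over $y$, we
obtain $\|x\|\le5p(x)$.

\step{Not $12$}
For $t\in[0,1]$, use \eqref{interp} to choose $u_t\in M\Ba X^*$ with
$u_t(e_n)=1_{O_n}(t)$ for all $n$. By \eqref{cover} and \eqref{quarter},
finite sums satisfy
$$\Big\|\sum_ta_tu_t\Big\|\ge\sup_n\Big|\sum_{t\in O_n}a_t\Big|
\ge\frac14\sum_t|a_t|.$$
So $(u_t)$ is equivalent to the usual basis of $\ell^1_\G$, and is
unconditional. This did not use separability. In particular, $X^*$ always
contains an $\ell^1$-sequence if $X$ does.

\step{Not $3$, $4$, $6$, $7$}
Let $(r_n)$ be the Rademacher functions. If $(z_n)$ is an $\ell^1$-sequence
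in a space $Z$, then by (A) there is an operator $R_Z:Z\to L^\infty[0,1]$
with $R_Zz_n=r_n$. In particular we have $R_Xe_n=r_n$. Define
$$V:L^1[0,1]\to X^*,\qquad (Vf)(x)=\int_0^1f\,R_Xx\,dt.$$
Then $(Vr_n)(e_m)=\delta_{nm}$, so $\|Vr_n-Vr_m\|\ge1$ for $n\ne m$. Since
$(r_n)$ is weakly null in $L^1[0,1]$, 7 fails. The integral operator
$ViR_Z:Z\to X^*$ sends $z_n$ to $Vr_n$, so it is not compact. The choices
$Z=\ell^1$, $X^*$ and $X$ refute 3, 4 and 6.

\step{Not $18$, $19$}
Let $X$ be separable, and let $K$ be any $w^*$-compact norming set. Then $X$
embeds in $C(K)$. By the Hahn--Banach, Riesz and dominated convergence
theorems, a bounded sequence in $X$ which converges pointwise on $K$ is
weak-Cauchy. By \eqref{interp}, no subsequence of $(e_n)$ is weak-Cauchy. So
Proposition~\ref{dich} gives a bounded sequence $(x_n)$ independent on $K$,
for some pair $(D_0,D_1)$. Put
$$L=\{k\in K:k(x_n)\in\overline{D}_0\cup\overline{D}_1\text{ for all }n\},
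\qquad \pi(k)=\{n:k(x_n)\in\overline{D}_1\}.$$
The set $L$ is compact. The map $\pi:L\to2^\nat$ is continuous because the
closed discs are disjoint, and it is onto by independence and compactness.
The cluster points of $(x_n)$ on $K$ are the functions
$f_\U=\lim_\U\hat x_n|K$, with $\U$ a free ultrafilter, and
\begin{equation}\label{ultra}
\{k\in L:f_\U(k)\in\overline{D}_1\}=\pi^{-1}(\U).
\end{equation}
Thus $f_\U$ determines $\U$. By (D) there are $2^\G$ cluster points, and 19
fails.

The functional $\varphi\circ\pi\mapsto\int\varphi\,d\lambda$, for
$\varphi\in C(2^\nat)$, has norm $1$ and takes the value $1$ at the constant
$1$. A norm-preserving extension to $C(L)$ is a Borel probability measure
$\mu$ on $L$ whose image under $\pi$ is $\lambda$. Suppose some $f_\U$ is
$\mu$-measurable. By \eqref{ultra} and regularity, there are
$\sigma$-compact sets $S\subset\pi^{-1}(\U)$ and
$S'\subset L\setminus\pi^{-1}(\U)$ with $\mu(S\cup S')=1$. Then
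$\pi(S)\subset\U$ and $\pi(S')\subset2^\nat\setminus\U$ are
$\sigma$-compact, and their union has $\lambda$-measure $1$. So $\U$ is
$\lambda$-measurable, contrary to (D). Hence 18 fails.
\end{proof}

\subsection*{Remarks} $\quad$

1. Condition 19 of \cite{Ro4} might be read as requiring that its set $K$
also satisfy 18. The proof covers this reading, since $K=\Ba X^*$ serves for
both conditions when 1 holds.

2. Independent sequences and the estimate in Lemma~\ref{ind} are due to
Rosenthal \cite{Ro1}, and to Dor \cite{Do} for complex scalars.
Lemma~\ref{pc} is in Saab--Saab \cite{SS}, and its proof by category and
Goldstine's theorem goes back to \cite{OR}. The implication $1\To8$ is
Odell's (see \cite{Ro2}). Our treatment of it, of $8\To5$ and $9\To10$, of
the cardinality implications, and of the count of cluster points follows
\cite{Ro4}. Non-measurable ultrafilters are a familiar tool in this subject
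(cf.\ \cite{BFT,Hay,Ro3}).

3. The implication $1\To9$ is Haydon's theorem, and the reduction by (B) to
the closure of a face comes from his proof \cite{Hay}. The remaining task is
to find an extreme point of $D$ which lies in $C_0$. The proofs I know do
this by a category argument inside the set of extreme points. For instance,
the minimum principle of Dost\'al and Spurn\'y \cite{DS} relies on
\cite[Lemma II.2]{GGMS}, which supplies extreme points of continuity. Above,
an arbitrary point of continuity suffices. The affine majorants $h_n$, a
standard device of Choquet theory, reduce the task to the easy case of
Bauer's minimum principle for their sum.

4. Sending an $\ell^1$-sequence to the Rademacher functions and extending
by injectivity is a well-known idea; compare the Rademacher trees of Riddle
and Uhl \cite{RU}. It is enough here because 3, 4, 6 and 7 only call for an
operator from $L^1$ which keeps the $r_n$ apart, rather than the embedding
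given by \cite{P}. The sets $\{n:t\in O_n\}$ are a version of the classical
independent family of Fichtenholz--Kantorovich and Hausdorff.

5. The implication $10\To1$ is obtained in \cite{Ro4} from Godefroy's
renorming \cite{G}, with a further argument for real scalars. The explicit
set $K$ gives a little more. Take $X=\ell^1$ with its usual basis and $M=1$,
and use the unions of measure less than $\theta$ instead of $\frac12$, where
$0<\theta<1$. Then \eqref{half} becomes $p(y)\ge(1-\theta)\|y\|$, while
$K\subset\Ba\ell^\infty$ is still compact and $[K]\ne\ell^\infty$. So
Problem~1 of \cite{Ro4} has a positive answer for $X=\ell^1$, where a
negative one was conjectured. We do not settle that problem for general $X$.

\appendix
\section*{Appendix}

We deduce Proposition~\ref{dich} from Lemma~\ref{ind}. The idea of
stabilizing the set of points of oscillation is Rosenthal's
(cf.\ \cite{Ro2,Ro3}). With a countable base, one diagonalization does it.

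\begin{proof}[Proof of Proposition~\ref{dich}]
For a pair $P=(D_0,D_1)$ and an infinite set $N\subset\nat$, let
$\Omega_P(N)$ consist of those $k\in K$ for which each of $D_0,D_1$ contains
$k(x_n)$ for infinitely many $n\in N$. If $N'\setminus N$ is finite, then
$\Omega_P(N')\subset\Omega_P(N)$.

List as $(G_j,P_j)$, $j\ge1$, all combinations of a member of a countable
base of $K$ with a pair. Choose infinite sets
$\nat=N_0\supset N_1\supset\cdots$, arranging that $G_j$ misses
$\Omega_{P_j}(N_j)$ whenever some infinite subset of $N_{j-1}$ achieves
this. Let $N$ be infinite with each $N\setminus N_j$ finite. Then, for open
$G\subset K$ and infinite $N'\subset N$,
\begin{equation}\label{stable}
\text{if $G$ meets $\Omega_P(N)$, then $G$ meets $\Omega_P(N')$.}
\end{equation}
Indeed, we may assume $(G,P)=(G_j,P_j)$. If $G$ misses $\Omega_P(N')$, then
$N'\cap N_{j-1}$ was available at step $j$. So $G$ misses $\Omega_P(N_j)$,
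and hence misses $\Omega_P(N)$.

Since $(\hat x_n)_{n\in N}$ does not converge pointwise on $K$, the set
$L=\Omega_P(N)$ is non-empty for some $P=(D_0,D_1)$. Let $V\subset L$ be
non-empty and relatively open, let $\ep\in\{0,1\}$, and let $N'\subset N$ be
infinite. By \eqref{stable} and the inclusion $\Omega_P(N')\subset L$, there
is a $k\in V\cap\Omega_P(N')$. So $\hat x_n(V)$ meets $D_\ep$ for all $n$ in
an infinite subset of $N'$. Given non-empty relatively open sets
$V_1,\dots,V_m\subset L$, we pass to subsets in this way $2m$ times, and
find an $n$ for which each $\hat x_n(V_j)$ meets both discs. Now apply
Lemma~\ref{ind} with $W=\{x_n:n\in\nat\}$.
\end{proof}

\end{document}
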